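\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf k}
\newcommand{\bd}{\mathbf d}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bx}{\mathbf x}

\title[Power savings for two quartic del Pezzo surfaces]{Power savings and a secondary term in Manin's conjecture for quartic del Pezzo surfaces of types $3\mathbf A_1$ and $\mathbf A_1+\mathbf A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish Manin's conjecture with a full polynomial main term and a power-saving error term for the two split quartic del Pezzo surfaces of types $3\mathbf A_1$ and $\mathbf A_1+\mathbf A_2$ studied by Le Boudec. The exponents are $8/9$ and $11/12$, and they drop to $5/6$ and $7/8$ in mean square. For the first surface we continue the height zeta function past $\Re s=4/5$ and find a simple pole at $4/5$. In particular, no exponent below $4/5$ is admissible for that surface.
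\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V\subset\mathbb P^4$ be a singular quartic del Pezzo surface split over $\Q$, and let $U$ be the complement of its lines. For a rational point with coprime integer coordinates, put $H(x)=\max|x_j|$. Set
\[
N_{U,H}(B)=\#\{x\in U(\Q):H(x)\le B\},\qquad Z_{U,H}(s)=\sum_{x\in U(\Q)}H(x)^{-s}.
\]
According to Manin's conjecture \cite{FMT}, $N_{U,H}(B)\sim c_{V,H}B\log(B)^5$, where $c_{V,H}$ is Peyre's constant \cite{Pe}. The strong form of the conjecture asks for a polynomial $P$ of degree $5$ and an exponent $\theta<1$ such that
\begin{equation}\label{strong}
N_{U,H}(B)=BP(\log B)+O(B^{\theta}).
\end{equation}

Estimates of this shape are known for toric varieties \cite{BT,Bre} and for compactifications of vector groups \cite{CT}. For the quartic surface of type $\mathbf D_5$, la Bret\`eche and Browning \cite{BB} obtained every $\theta>11/12$. For several milder singularity types the known proofs save only a power of $\log B$; see for instance \cite{LB,LB2,Lo}.

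We study the surfaces
\begin{align*}
V_1&:\ x_0x_1-x_2^2=x_2^2+x_1x_2+x_3x_4=0,\\
V_2&:\ x_0x_1-x_2x_3=x_1x_2+x_2x_4+x_3x_4=0,
\end{align*}
of types $3\mathbf A_1$ and $\mathbf A_1+\mathbf A_2$. We write $U_i$ for the complement of the lines and $Z_i=Z_{U_i,H}$. Le Boudec \cite{LB} proved that
\begin{equation}\label{LBthm}
N_{U_i,H}(B)=c_{V_i,H}B\log(B)^5+O\bigl(B\log(B)^4\log\log B\bigr).
\end{equation}
We know of no later improvement of this error term. In \cite[\S3.1]{LB} he points to an obstacle to \eqref{strong}: two variables are absent from the torsor equation, so the points at which all the other variables are bounded already contribute $\gg B$.

We sum over these two variables exactly, by a Mellin transform along the orbits of the $\mathbb G_m$-action. What remains is a binary additive divisor problem, averaged over the shift. This gives our first result.

\begin{theorem}\label{T1}
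Let $\sigma_1=5/6$ and $\sigma_2=7/8$. For $i=1,2$, the function $(s-1)^6Z_i(s)$ is holomorphic for $\Re s>\sigma_i$. There is a polynomial $P_i$ of degree $5$, with leading coefficient $c_{V_i,H}$, such that $\Delta_i(B)=N_{U_i,H}(B)-BP_i(\log B)$ satisfies, for every $\eps>0$,
\[
\Delta_1(B)\ll B^{8/9+\eps},\qquad \Delta_2(B)\ll B^{11/12+\eps},\qquad
\frac1B\int_B^{2B}\Delta_i(x)^2\,dx\ll B^{2\sigma_i+\eps}.
\]
\end{theorem}

One then wants the true size of the error term. For $V_1$ we find a term which limits every possible improvement. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$.

\begin{theorem}\label{T2}
There is $\delta>0$ such that $Z_1$ is meromorphic for $\Re s>4/5-\delta$. It has a simple pole at $4/5$, with residue $\mathfrak c<0$. Every pole other than $1$ and $4/5$ is a zero of $\zeta(6s-4)\zeta(5s-3)$. Moreover,
\begin{equation}\label{omega}
\liminf_{B\to\infty}B^{-4/5}\Delta_1(B)\le 5\mathfrak c/4<0 .
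\end{equation}
For $\chi\in C_c^\infty(\R_{>0})$ with Mellin transform $\widetilde\chi$, there is a polynomial $P_\chi$ such that
\begin{equation}\label{smooth}
\sum_{x\in U_1(\Q)}\chi\Bigl(\frac{H(x)}B\Bigr)=BP_\chi(\log B)+\mathfrak c\,\widetilde\chi(4/5)B^{4/5}
+O\bigl(B^{4/5-\delta/2}+B^{(4+\Theta)/6+\eps}\bigr).
\end{equation}
\end{theorem}

Both theorems are unconditional, and $\mathfrak c$ is given by the Euler product \eqref{constant}. As soon as $\Theta<4/5$, formula \eqref{smooth} has a true secondary term, and $4/5$ is the exact exponent for the smoothed count. The preprint \cite{OAI} gives $\Theta\le7/8$, which makes the error in \eqref{smooth} $O(B^{13/16+\eps})$. A proof that $\Theta=1/2$ has been announced in \cite{RH}. We use neither result.

We do not reach the exponent $4/5$ for the sharp cutoff, and we prove no analogue of Theorem \ref{T2} for $V_2$. We do not expect the exponents of Theorem \ref{T1} to be optimal.

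Several ideas come from earlier work. The torsor parametrizations are those of Browning \cite{Bro} and Le Boudec \cite{LB}. Harmonic analysis along torus orbits goes back to \cite{BT}, and the passage from a conic bundle to a divisor problem is used in \cite{Lo}. The expansions of \S\ref{arith} are variants of those of Meurman \cite{Me} and Young \cite{Yo}. For the additive divisor problem see \cite{Mo,To}, and for averages over the shift see \cite{BBMZ}. The pole at $4/5$ comes from the secondary term for quadrics found by Getz \cite{Ge}. We need a weighted version of that term with a product formula, and we prove it in \S\ref{quadric}. The influence of the zeros of $\zeta$ on such error terms was studied in \cite{BS}.

\section{Preliminary results}

We write $s=\sigma+it$ and $e(x)=e^{2\pi ix}$, and $n\sim N$ means $N\le n<2N$. The letters $\eps$, $\delta$ and $A$ denote an arbitrarily small, a sufficiently small and a sufficiently large positive constant. They may change from line to line. The Ramanujan sums satisfy $|c_r(n)|\le(r,n)$, so
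\begin{equation}\label{ram}
\sum_{r\sim R}|c_r(n)|\ll R|n|^\eps\qquad(n\neq0).
\end{equation}
Besides the convexity bound for $\zeta$, we use the following estimates from \cite{Ti}:
\begin{gather}
\zeta(\sigma+it)\ll|t|^{(1-\sigma)/3+\eps}\qquad(1/2\le\sigma\le1,\ |t|\ge1),\label{weyl}\\
\int_1^T|\zeta(\sigma+it)|^4dt\ll T^{1+4\max(0,1/2-\sigma)+\eps}.\label{fourth}
\end{gather}

\subsection{Arithmetic functions}\label{arith}

Let $\tau_\alpha(n)=\sum_{d\mid n}(n/d^2)^\alpha$, and let $\tau_\alpha$ vanish at non-integers. It is even in $\alpha$. We write $\kappa=\Re\alpha$, and until \S\ref{quadric} we assume $0\le\kappa\le1/9$.

Fix a smooth function $w$ on $\R_{>0}$ which vanishes on $(0,1/2]$ and satisfies $w(y)+w(1/y)=1$. The transform $K_0(v)=\int_0^\infty w(y)y^{-v-1}dy$ extends to an odd function which decays rapidly in vertical strips. Its only pole is a simple one at $0$, with residue $1$. Put
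\[
\mathcal V(y)=(y^\alpha+y^{-\alpha})w(y),\qquad K_\pm(v)=K_0(v\mp\alpha),\qquad K=K_++K_-.
\]
Exchanging $d$ and $n/d$ shows that $\tau_\alpha(n)=\sum_{d\mid n}\mathcal V(n/d^2)$.

Let $h$ be an arithmetic function. Put $F=\tau_\alpha*h$ and $\|h\|^2=\sum_k|h(k)|^2k^{1/4}$. Mellin inversion gives
\begin{equation}\label{hyp}
F(n)=\sum_\pm\sum_{q\mid n}\frac1{2\pi i}\int K_\pm(v)\beta_v(q)n^v\,dv,\qquad
\beta_v(q)=\sum_{kd=q}h(k)k^{-v}d^{-2v}.
\end{equation}
For each $q$ we may use any line $\Re v>\pm\kappa$. Since $1_{q\mid n}=q^{-1}\sum_{r\mid q}c_r(n)$, we also have the finite expansion
\begin{equation}\label{expand}
F(n)=\sum_rc_r(n)G(r,n),\qquad G(r,x)=\sum_{r\mid kd}\frac{h(k)}{kd}\mathcal V\Bigl(\frac x{kd^2}\Bigr).
\end{equation}
On $\Re v=\kappa+\eps$ we have
\begin{equation}\label{GM}
\begin{gathered}
G(r,x)=\frac1{2\pi i}\int K(v)\zeta(1+2v)\gamma(r,v)x^v\,dv,\\
\gamma(r,v)=\sum_k\frac{h(k)}{k^{1+v}}\Bigl(\frac{(r,k)}r\Bigr)^{1+2v}.
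\end{gathered}
\end{equation}
For $\alpha\ne0$ there is no pole at $v=0$, because $K$ is odd. The residues at $\pm\alpha$ are
\[
G^\pm(r,x)=\zeta(1\pm2\alpha)\gamma(r,\pm\alpha)x^{\pm\alpha}.
\]
Their sum $G^0=G^++G^-$ is holomorphic at $\alpha=0$.

Let $|G(r)|_N$ denote the maximum of $|x^j\partial_x^jG(r,x)|$ over $x\asymp N$ and $j\le A$. Put $\mathfrak b(\rho)=\rho^{-1/8}(1+\rho)^{1/2}$.

\begin{lemma}\label{basic}
\emph{(i)} For $-5/8+\eps\le\Re v\le1/8$ we have $\gamma(r,v)\ll\|h\|r^{-1-2\Re v+\eps}$. If we only assume $h(k)\ll k^{-\kappa+\eps/2}$, then $\gamma(r,v)\ll r^{-1-2\Re v+2\eps}$ for $-\kappa+\eps\le\Re v\le\kappa+\eps$.

\emph{(ii)} For $0\le\Re v\le5/8$ we have $\sum_{q\sim Q}|\beta_v(q)|^2\ll\|h\|^2Q^{1-4\Re v+\eps}$.

\emph{(iii)} Let $\theta$ run over the rationals with denominator $r\sim R$ in an interval of length $1/N$. Then
\[
\sum_\theta R\,|G(r)|_N\ll(1+|\alpha|)^A\|h\|\,\mathfrak b(R^2/N)R^\eps .
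\]
\end{lemma}

\begin{proof}
We may take $v$ real and replace $h$ by $|h|$. The first part of (i) follows from Cauchy's inequality and $\sum_kk^{-9/4-2v}(r,k)^{2+4v}\ll r^\eps$. The second follows by sorting $k$ according to $(r,k)$. The sum in (ii) is $\ll Q^\eps\sum_{k\le 2Q}|h(k)|^2k^{-2v}(Q/k)^{1-4v}$, and $2v-1\le1/4$.

For (iii), put $\rho=R^2/N$. Use \eqref{GM} for each $k$ separately, on the line $1/8$ or $5/8$. Sorting by $g=(r,k)$ gives, up to a power of $1+|\alpha|$,
\[
R\,|G(r)|_N\ll\sum_{g\mid r}h^*(g)\min\bigl((g/\rho)^{1/8},(g/\rho)^{5/8}\bigr),\qquad h^*(g)=\sum_j|h(gj)|j^{-9/8}.
\]
Minkowski's inequality gives $\|h^*\|\ll\|h\|$. The interval contains $O(1+\rho/g)$ fractions with $g\mid r$. Hence $\sum_\theta R^2|G(r)|_N^2\ll\|h\|^2\rho^{-1/4}R^\eps$, and Cauchy's inequality completes the proof.
\end{proof}

\subsection{An additive divisor problem in mean square}

A \emph{cell} is a compact interval $J$ on which $|x|\asymp X_1$ and $|1+x|\asymp X_3$, where $(X_1,X_3)$ is one of $(\nu,1)$, $(1,\nu)$, $(1/\nu,1/\nu)$, with $0<\nu\le1$. We call the first two kinds \emph{finite} and the third \emph{infinite}. Put $X=\min(X_1,X_3)$. Fix a smooth partition of unity $(\omega_J)$ on $\R\setminus\{0,-1\}$, with $O(1)$ cells for each dyadic $\nu$ and $\omega_J^{(j)}\ll X^{-j}$.

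For a Lipschitz function $\phi$ supported in $J$ and for $b\ge1$, define
\begin{equation}\label{Edef}
\begin{split}
E(b)={}&\sum_{a}F(|a|)F(|a+b|)\phi(a/b)\\
&-\sum_rc_r(b)\int G^0(r,|a|)G^0(r,|a+b|)\phi(a/b)\,da .
\end{split}
\end{equation}
Let $T\ge 1+|\alpha|$. We say that $\phi$ has \emph{type} $(T,1)$ if $\phi\ll1$ and $\phi'\ll T/X$. For $1<T_0\le T$, it has type $(T,T_0)$ if in addition $J$ splits into $O(1)$ intervals on each of which
\[
\phi(x)=c\,\omega_J(x)\Bigl|\frac x{X_1}\Bigr|^{\mu_1}\Bigl|\frac{1+x}{X_3}\Bigr|^{\mu_3},\qquad
c,\ \Re\mu_j\ll1,\quad T_0\le|\Im(\mu_j+\alpha)|\ll T .
\]

\begin{lemma}\label{binary}
Let $\phi$ have type $(T,T_0)$. Put $\varpi_J=\nu^{1/6}$ for finite cells and $\varpi_J=\nu^{-11/9}$ for infinite cells. Then
\[
\Bigl(\sum_{b\sim N}|E(b)|^2\Bigr)^{1/2}\ll\|h\|^2\varpi_J\,N\,T^{1/2}(T/T_0)^{2\kappa}(NT/\nu)^\eps .
\]
\end{lemma}

\begin{proof}
Normalize $\|h\|=1$. By the maximum principle in $\alpha$, we may assume $|\alpha|\ge\eps$. Insert \eqref{hyp} twice, with $q_1\mid a$ and $q_3\mid a+b$, and cut into blocks $q_j\sim Q_j$. Put $N_j=NX_j$ and $\rho_j=Q_j^2/N_j$.

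If $\rho_j>1$, take $\Re v_j=5/8$. Otherwise take $\Re v_j=\kappa+\eps$ for $K_+$ and $\Re v_j=\eps$ for $K_-$. All bounds below depend polynomially on $|v_j\mp\alpha|$, so we may argue as if $v_j=\pm\alpha+O(1)$. We suppress factors $(NTQ_1Q_3/\nu)^\eps$.

Let $\psi(x)=\phi(x)|x/X_1|^{v_1}|(1+x)/X_3|^{v_3}$. Write $g=(q_1,q_3)$, $q_j=gr_j$ and $R_j=Q_j/g$. The sum over $a$ is empty unless $b=gb'$ for an integer $b'$. In that case Poisson summation gives
\begin{equation}\label{poisson}
\sum_{q_1\mid a,\ q_3\mid a+b}\psi(a/b)=\frac{b'}{r_1r_3}\sum_{\ell\in\Z}\widehat\psi\Bigl(\frac{\ell b'}{r_1r_3}\Bigr)e\Bigl(-\frac{\ell b'\overline{r_1}}{r_3}\Bigr).
\end{equation}

\emph{The terms $\ell\ne0$.} By the symmetry $x\mapsto-1-x$ we may assume $Q_3\le Q_1$. Fix $g$ and consider the $1$-periodic function
\[
\Phi(\theta)=\sum_{r_1\sim R_1,\ r_3\sim R_3}\beta_{v_1}(gr_1)\beta_{v_3}(gr_3)\sum_{\substack{c\in\Z\\ cr_1\equiv1\ (r_3)}}\psi\bigl(r_1(r_3\theta-c)\bigr).
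\]
Unfolding shows that our terms, summed over $r_1$ and $r_3$, equal $b'\sum_{\ell\ne0}\widehat\Phi(\ell b')$. By Cauchy's inequality and the divisor bound, the sum of their squared moduli over $b'\sim N/g$ is
\begin{equation}\label{sob}
\ll\frac Ng\sum_{|n|\ge N/g}|n|^{1+\eps}|\widehat\Phi(n)|^2 .
\end{equation}

We now bound $\|\Phi\|_2$. By the spacing of fractions, only $O(1+X_1R_3/R_1)$ pairs $(r_3,c)$ contribute at a given $\theta$. After Cauchy's inequality over these pairs, we meet the integrals
\[
\int\psi(ry)\overline{\psi(r'y)}\,dy,\qquad r,r'\sim R_1,\quad r\equiv r'\pmod{r_3}.
\]
Each is $O(X/R_1)$, and it vanishes unless $|r-r'|\ll R_1X/X_1$.

Suppose that $T_0>1$ and that $v_3$ comes from $K_+$. We then treat each monomial piece of $\psi$ separately. The phase is $t_3\log|(1+ry)/(1+r'y)|$ with $t_3=\Im(\mu_3+v_3)$, and its derivative is $t_3(r-r')/((1+ry)(1+r'y))$. So the integral is also $O(X_3^2/(T_0|r-r'|))$. Put $\mathfrak g=\min(1,(\nu T_0)^{-1})$ in this case, and $\mathfrak g=1$ otherwise.

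On every cell, $(1+X_1)X/X_1\asymp X_3$ and $X_1X_3^2/X^2\le1/\nu$. Summing over $r'$ therefore gives
\[
\|\Phi\|_2^2\ll\frac X{R_1R_3}\Bigl(1+\frac{X_1Q_3}{Q_1}+\mathfrak g\frac{X_3Q_1}{Q_3}\Bigr)\prod_{j=1,3}\sum_{r\sim R_j}|\beta_{v_j}(gr)|^2 .
\]
The same argument applies to $X\psi'/T$. Thus $\|\Phi'\|_2^2$ satisfies this bound multiplied by $(R_1R_3T/X)^2$.

Now interpolate in \eqref{sob}, with or without an extra factor $(g|n|/N)^{4\kappa}\ge1$. Sum over $g$ by Cauchy's inequality, apply Lemma \ref{basic}(ii), and restore the factors $(bX_j)^{v_j}$. The block has squared $\ell^2$-norm
\begin{equation}\label{block}
\ll T\rho_1^{-2\Re v_1}\rho_3^{-2\Re v_3}\bigl(NQ_1Q_3+N_1Q_3^2+\mathfrak gN_3Q_1^2\bigr)\min\Bigl(1,\frac{T^2\rho_1\rho_3}{\nu'}\Bigr)^{2\kappa}.
\end{equation}
Here $\nu'=\nu$ for finite cells and $\nu'=1$ for infinite cells. We have $\rho_j^{-2\Re v_j}\ll\min(\rho_j^{-2\kappa},\rho_j^{-5/4})$, and we bound the three terms in turn.

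The first gives $TN(N_1N_3)^{1/2}$. The second gives $TN_1N_3(N_1/N_3)^{2\kappa}$, since $\rho_1\ge\rho_3N_3/N_1$. The third gives $TN_1N_3$ if $v_3$ comes from $K_-$. If $v_3$ comes from $K_+$, the last factor in \eqref{block} cancels $\rho_3^{-2\kappa}$, and $\mathfrak g\le(\nu T_0)^{-4\kappa}$. We then get $TN_1N_3(T/\nu T_0)^{4\kappa}\nu'^{-2\kappa}$.

In each case we also save a power of $\rho_j$ when $\rho_j>1$, because $1+2\kappa<5/4$. All these bounds are $\ll\varpi_J^2N^2T(T/T_0)^{4\kappa}$, so the sum over the blocks is acceptable.

\emph{The terms $\ell=0$.} Since $g1_{g\mid b}=\sum_{r\mid g}c_r(b)$, they add up to the second sum in \eqref{Edef} with $G$ in place of $G^0$. Write
\[
GG-G^0G^0=(G-G^0)G+G^0(G-G^0).
\]
Express $G$ by \eqref{GM}, with $K_+$ on $\Re v=\kappa+\eps$ and $K_-$ on $\Re v=\eps$. Express $G^0$ by its two terms $v=\pm\alpha$. In each of the four cases, represent $G-G^0$ by the integral \eqref{GM} on the line $\Re v'=-1/2+\eps-\Re v$.

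The sum over $r$ is $O(b^\eps)$ by Lemma \ref{basic}(i) and \eqref{ram}. The integral over $a$ is trivially $\ll b^{1/2}\nu^{1/2-\kappa}$ on finite cells and $\ll b^{1/2}\nu^{-1/2}$ on infinite cells.

If $v=-\alpha+O(1)$, the convexity bound gives $\zeta(1+2v)\zeta(1+2v')\ll T^{1/2}$. If $v=\alpha+O(1)$, it gives $T^{1/2+2\kappa}$, but the integral oscillates when $T_0>1$. Say $v=v_3$. In the variable $\log|x|$, the phase has second derivative $\asymp|t_3|X_1/X_3^2$, on an interval of length $O(X/X_1)$. The second derivative test saves a factor $\min(1,(\nu T_0)^{-1/2})\le(\nu T_0)^{-2\kappa}$. So for each $b$ the total is $\ll b^{1/2}\varpi_JT^{1/2}(T/T_0)^{2\kappa}$, as required.
\end{proof}

\subsection{The split quadric in six variables}\label{quadric}

In this subsection $\kappa>0$. Let $\Pi$ be the plane $x_1+x_2+x_3=0$, with measure $dx_1dx_2$, and let $\pi(\bx)=x_1x_2x_3$. At each place $\wp$ of $\Q$ we take Fourier transforms on $\Pi(\Q_\wp)$ with respect to the form $x_1y_2-x_2y_1$. Define
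\[
\mathfrak m_\wp(W)=\int\widehat W\,|\pi|_\wp^{\alpha-1/2},\qquad \ell_\wp(W)=\mathfrak m_\wp(W|\pi|_\wp^\alpha).
\]
If $0<\alpha<1/2$, then $|y|_\wp^{\alpha-1/2}$ is a positive superposition of Gaussians, or of indicator functions of balls centred at $0$. Products of these on $\Pi$ have nonnegative Fourier transforms. Hence
\begin{equation}\label{positive}
\mathfrak m_\wp\text{ is a positive measure of full support when }0<\alpha<1/2 .
\end{equation}

The lattice $\Lambda_\bq=\{\bn\in\Pi(\Z):q_i\mid n_i\}$ has covolume $D_\bq=q_1q_2q_3/\gcd(\bq)$, and its dual is $D_\bq^{-1}\Lambda_\bq$. Suppose that the $q_i$ are powers of $p$, with exponents $j_1\le j_2\le j_3$ in some order. Working over $\Z_p$, we get
\[
\mathfrak m_p(1_{\Lambda_\bq})=D_\bq^{3\alpha-1/2}\int_{\Lambda_\bq}|\pi|_p^{\alpha-1/2}=p^{-j_2(3/2-3\alpha)}L_{j_3-j_2}.
\]
With $x=p^{-1/2-\alpha}$ and $y=p^{-1/2-3\alpha}$, sorting vectors by their content gives
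\begin{align*}
L_0&=\frac{1-1/p}{1-y}\Bigl(1-\frac2p+3\Bigl(1-\frac1p\Bigr)\frac x{1-x}\Bigr),\\
L_j&=p^{j(3\alpha-1/2)}\Bigl(y^jL_0+\frac{(1-1/p)^2}{1-x}\sum_{0\le i<j}y^ix^{j-i}\Bigr)\ll p^{-j(1-2\kappa)} .
\end{align*}

For $\bk\in\Z_{>0}^3$, let $W_{\bk,p}(\bn)=\prod_i\tau_\alpha(p^{v_p(n_i/k_i)})$. Replace $\bk$ by its $p$-part and put $q_i=k_id_i$. Then $W_{\bk,p}|\pi|_p^\alpha=\sum_\bd\prod_i(k_id_i^2)^{-\alpha}1_{\Lambda_\bq}$, the $d_i$ being powers of $p$. We evaluate $\ell_p(W_{\bk,p})$ termwise. The general term is
\[
\ll(k_1k_2k_3)^\kappa p^{-2\kappa j_1-(1/2+\kappa)j_2-j_3}.
\]
For $p\nmid k_1k_2k_3$ the sum is $L_0+3p^{-2\alpha}L_1+O(p^{-3/2})=1+3x+y+O(p^{-1-\delta})$. Therefore
\begin{equation}\label{frakE}
\mathfrak E(\bk)=\zeta(\tfrac12+\alpha)^3\zeta(\tfrac12+3\alpha)\prod_p(1-p^{-1/2-\alpha})^3(1-p^{-1/2-3\alpha})\ell_p(W_{\bk,p})
\end{equation}
is meromorphic for $\kappa>0$. For $1/13\le\kappa\le1/9$ it satisfies
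\begin{equation}\label{Ebound}
\mathfrak E(\bk)\ll(1+|\alpha|)^A(k_1k_2k_3)^{\kappa+\eps}/\operatorname{lcm}(\bk).
\end{equation}

\begin{lemma}\label{six}
Let $1/13\le\kappa\le1/9$ and $k_i,|\alpha|\le Y$. Let $W$ be smooth on $\Pi(\R)$ and supported in $1/Y\le|x_i|\le Y$, with derivatives of order $j$ bounded by $O_j(Y^j)$. There are numbers $A_j$ such that, for $M\ge1$, the sum
\[
S(M)=\sum_{\bn\in\Pi(\Z)}W(\bn/M)\prod_i\tau_\alpha(|n_i|/k_i)
\]
satisfies
\[
S(M)=\sum_{j=\pm1,\pm3}A_jM^{2+j\alpha}+\tfrac12\ell_\infty(W)\mathfrak E(\bk)M^{3/2}+O(Y^AM^{5/4}).
\]
\end{lemma}

\begin{proof}
We first prove the expansion with an unspecified coefficient $C(\alpha)$ of $M^{3/2}$, meromorphic for $\kappa>0$. We then compute $C(\alpha)$ for large real $\alpha$. Implied constants may depend polynomially on $Y$.

\emph{The expansion.} Put $q_i=k_id_i$, $g=\gcd(\bq)$ and $W_\bd(\bx)=W(\bx)\prod_i\mathcal V(M|x_i|/k_id_i^2)$. Poisson summation gives
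\[
S(M)=\sum_\bd\frac{M^2}{D_\bq}\sum_{\bm\in\Lambda_\bq}\widehat{W_\bd}(M\bm/D_\bq).
\]
Since $g=\sum_{r\mid g}\varphi(r)$, the terms $\bm=0$ add up to
\[
M^2\sum_r\frac{\varphi(r)}{r^3}\int W(\bx)\prod_i\frac{(r,k_i)}{k_i}\mathcal V^*\Bigl(\frac{M|x_i|(r,k_i)^2}{r^2k_i}\Bigr)d\bx ,
\]
where $\mathcal V^*(y)=\sum_d\mathcal V(y/d^2)/d$. This function vanishes for $y\le1/2$. It differs from $\sum_\pm\zeta(1\pm2\alpha)y^{\pm\alpha}$ by a function which decays rapidly at infinity, together with its derivatives.

Fix $(r,k_1k_2k_3)$ and integrate against $M^{-z-1}dM$. The result is a product of two factors. One decays rapidly in vertical strips and has poles only at the points $2+j\alpha$. The other is $\sum\varphi(r)r^{1-2z}$, which is $\zeta(2z-2)/\zeta(2z-1)$ up to finitely many Euler factors. Moving to $\Re z=5/4$ gives an expansion of the stated form. The residue at $3/2$ is meromorphic in $\alpha$.

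For $\bm\ne0$, write $m_i=e_iq_i$ and $\bd=M^{1/2}\mathbf y$, so that $y_i\ll1$. For fixed $\mathbf e$ and $g$, the summand is $M^{1/2}\Omega(\mathbf y)$. Here $\Omega$ is a function on the plane $\sum e_ik_iy_i=0$ which does not depend on $M$.

The coordinates of $M\bm/D_\bq$ are $ge_i/\prod_{j\ne i}k_jy_j$, and at least two of the $e_i$ are nonzero. So $\Omega$ and its gradient are $\ll(g|\mathbf e|)^{-A}(\min y_i)^A$. Detect $\gcd(\bq)=g$ with a M\"obius variable $f\ll M^{1/2}$. Then $\bd$ runs over a lattice of rank two with first minimum $\gg f$. Replacing the sum by an integral costs $O((g|\mathbf e|)^{-A}(1+M^{1/2}/f))$. Hence the terms $\bm\neq0$ contribute $C'(\alpha)M^{3/2}+O(M^{1+\eps})$, with $C'$ holomorphic.

Thus $\widetilde S(z)=\int_0^\infty S(M)M^{-z-1}dM$ is meromorphic for $\Re z>1$ whenever $\kappa>0$. Outside a discrete set of $\alpha$, its residue at $3/2$ is $C(\alpha)$.

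\emph{The coefficient.} Let $\alpha\ge3$ be real and put $W^*=W|\pi|^\alpha$. This time we use $\tau_\alpha(n)=n^\alpha\sum_{d\mid n}d^{-2\alpha}$ before Poisson summation. The zero frequency gives a multiple of $M^{2+3\alpha}$. For $2+\alpha<\Re z<3\alpha$ we obtain the absolutely convergent series
\begin{gather*}
\widetilde S(z)=\sum_\bd\prod_i(k_id_i^2)^{-\alpha}D_\bq^{1+3\alpha-z}\sum_{0\ne\bm\in\Lambda_\bq}\Psi_z(\bm),\\
\Psi_z(\bm)=\int_0^\infty\widehat{W^*}(u\bm)u^{1+3\alpha-z}du .
\end{gather*}

Consider the terms with $m_1=0$. Write $g^{z-1-3\alpha}$ as a sum over $r\mid g$ with coefficients $O(r^\eps)$. The sum over $d_1$ then produces the factor $\zeta(z-1-\alpha)$. The remaining series runs over a line, and its terms are $\ll|\bm|^{\max(1-2\Re z,\ \Re z-2-3\alpha)+\eps}$. So it converges for $1<\Re z<3\alpha$, and the terms with $\pi(\bm)=0$ give no pole at $3/2$.

The other terms converge for $3/2<\Re z<3\alpha$. Their sum is
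\[
\sum_\bm\Psi_z(\bm)|\pi(\bm)|^{1+\alpha-z}F_z(\bm),\qquad
F_z(\bm)=(k_1k_2k_3)^\alpha\sum_{k_ie_i\mid m_i}\frac{(e_1e_2e_3)^{z-1-\alpha}}{\gcd(m_i/e_i)^{1+3\alpha-z}} .
\]
Near $z=3/2$, the function $F_z$ is an absolutely and uniformly convergent combination of indicator functions, indexed by $\mathbf e$ and the gcd. In every sector, each of these has density equal to the product of its local densities. Thus $F_{3/2}$ has mean value $\prod_p\ell_p(W_{\bk,p})$.

The remaining factor is continuous and homogeneous of degree $1-2z$. Partial summation in polar coordinates gives the residue
\[
\frac12\int\widehat{W^*}|\pi|^{\alpha-1/2}\cdot\prod_p\ell_p(W_{\bk,p})=\frac12\ell_\infty(W)\mathfrak E(\bk).
\]
Analytic continuation in $\alpha$ completes the proof.
\end{proof}

\subsection{Lemma for the final summation}

\begin{lemma}\label{final}
Let $Z(s)=\sum a_nn^{-s}$, with $a_n\ge0$, converge for $\sigma>1$, and let $1/2<\sigma_0<1$. Suppose that $Z$ continues to $\sigma>\sigma_0$ with polynomial growth and with no pole other than $1$. Suppose also that, for all $\sigma>\sigma_0$ close to $\sigma_0$,
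\begin{equation}\label{ms}
\int_{-T}^T|Z(\sigma+it)|^2dt\ll T^{2+\eps}\qquad(T\geq1).
\end{equation}
Then $\Delta(B)=\sum_{n\le B}a_n-\operatorname{Res}_{s=1}Z(s)B^s/s$ satisfies
\[
\Delta(B)\ll B^{(1+2\sigma_0)/3+\eps},\qquad\int_B^{2B}\Delta(x)^2dx\ll B^{1+2\sigma_0+\eps}.
\]
\end{lemma}

\begin{proof}
Let $N(B)=\sum_{n\le B}a_n$, and let $\psi\ge0$ be smooth of mass $1$ and supported in $[0,1]$. Then $N(B)$ lies between the two averages $\int N(Be^{\pm x/T})\psi(x)dx$. Apply Mellin inversion to these and move to the line $\sigma=\sigma_0+\eps$. The residue is the stated one up to $O(B^{1+\eps}/T)$.

In the remaining integral, $Z(s)B^s/s$ is multiplied by a factor which is independent of $B$ and is $O((1+|t|/T)^{-A})$. By \eqref{ms} the integral is $\ll B^\sigma T^{1/2+\eps}$, and we take $T=B^{2(1-\sigma_0)/3}$. For the mean square, use the same value $T=B$ throughout $[B,2B]$ and apply Plancherel's theorem.
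\end{proof}

\section{Proof for the $3\mathbf A_1$ surface}

\subsection{The universal torsor}

Let $\Gamma$ be the graph on $\{1,\dots,9\}$ formed by the three paths
\[
3-4-5-2,\qquad3-6-1-7-2,\qquad3-8-9-2 .
\]
Call $\boldsymbol\eta\in\Z_{\ne0}^9$ \emph{reduced} if $\eta_1,\eta_2,\eta_3,\eta_6,\eta_7>0$ and $\gcd(\eta_i,\eta_j)=1$ whenever $i\ne j$ are not adjacent in $\Gamma$.

\begin{lemma}[\cite{Bro}, {\cite[\S3.1]{LB}}]
The number $N_{U_1,H}(B)$ is half the number of reduced solutions of $\eta_4\eta_5+\eta_1\eta_6\eta_7+\eta_8\eta_9=0$ such that
\[
\max\bigl(\eta_2\eta_3\eta_4^2\eta_5^2,\ \eta_1^2\eta_2\eta_3\eta_6^2\eta_7^2,\ |\eta_1\eta_3^2\eta_4\eta_6^2\eta_8|,\ |\eta_1\eta_2^2\eta_5\eta_7^2\eta_9|\bigr)\le B .
\]
\end{lemma}

\subsection{Setting up}\label{setup}

Put $a=\eta_4\eta_5$, $b=\eta_1\eta_6\eta_7$ and $x=a/b$. Given $a$ and $b$, we replace the $\eta_j$ by their absolute values, which accounts for four choices of signs. The height is
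\begin{equation}\label{height}
\eta_2\eta_3b^2\max(H_0,H_+y^{1/2},H_-y^{-1/2}),\qquad y=\frac{\eta_3^2\eta_4\eta_6^2\eta_8}{\eta_2^2\eta_5\eta_7^2\eta_9},
\end{equation}
where $H_\pm=|x(1+x)|^{1/2}$ and $H_0=\max(1,x^2,H_+)$. Since $H_0^2\ge H_+H_-$, for $|\Re\alpha|<\sigma/2$ we have
\begin{equation}\label{phi}
\begin{split}
\phi(x)&:=\int_0^\infty\max(H_0,H_+y^{1/2},H_-y^{-1/2})^{-s}y^{-\alpha}\frac{dy}y\\
&=\frac s\alpha\Bigl(\frac{H_0^{2\alpha-s}H_-^{-2\alpha}}{s-2\alpha}-\frac{H_0^{-2\alpha-s}H_+^{2\alpha}}{s+2\alpha}\Bigr).
\end{split}
\end{equation}

After Mellin inversion we must sum $(\eta_2\eta_3)^{-s}y^\alpha$ for fixed coprime $a$ and $b$. This sum is an Euler product. Put $x_2=p^{-s-2\alpha}$ and $x_3=p^{-s+2\alpha}$. At $p\nmid ab(a+b)$ the factor is
\[
\mathcal R_p=\frac{1-x_2x_3}{(1-x_2)(1-x_3)}.
\]
If $p^j\,\|\,a(a+b)$ with $j\geq1$, the factor is
\[
\frac{p^{j\alpha}}{1-x_3}+\tau_\alpha(p^{j-2})+\frac{p^{-j\alpha}}{1-x_2}=\mathcal R_pf(p^j),\qquad
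f(p^j)=\frac{\tau_\alpha(p^j)-p^{-s}\tau_\alpha(p^{j-2})}{1+p^{-s}} .
\]
If $p^j\,\|\,b$, it is $\mathcal R_pf(p^{2j})$. Extend $f$ multiplicatively and put $g(b)=f(b^2)$. For $\sigma>1$ we obtain
\begin{gather}
Z_1(s)=\frac1{2\pi i}\int_{(0)}\mathcal I(s,\alpha)\,d\alpha,\qquad
\mathcal I=\frac{\zeta(s+2\alpha)\zeta(s-2\alpha)}{\zeta(2s)}D(s,\alpha),\label{rep}\\
D(s,\alpha)=2\sum_{b\ge1}\frac{g(b)}{b^{2s}}\sum_{\substack{(a,b)=1\\ a\ne0,-b}}f(|a|)f(|a+b|)\phi(a/b).\notag
\end{gather}

Remove the condition $(a,b)=1$ with a M\"obius variable $m$. For squarefree $m$ we have $f(m\,\cdot)=\tau_\alpha*h_m$. In a variable $\mathsf x$, the Euler factors of $h_m$ are
\begin{equation}\label{hm}
1-\frac{\tau_\alpha(p)}{p^s+1}\mathsf x\quad(p\nmid m),\qquad f(p)-\mathsf x\quad(p\mid m).
\end{equation}
Hence $\|h_m\|\ll m^{1/8+\eps}$ for $\sigma\ge3/4$ and $|\Re\alpha|\le1/9$.

Let $E_{m,J}$ be the quantity \eqref{Edef} formed with $h_m$ and $\phi\omega_J$. We write $D=D^{\rm main}+D^{\rm err}$, and accordingly $\mathcal I=\mathcal I^{\rm main}+\mathcal I^{\rm err}$, where
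\[
D^{\rm err}(s,\alpha)=2\sum_m\mu(m)\sum_J\sum_{b\ge1}\frac{g(mb)}{(mb)^{2s}}E_{m,J}(b).
\]

\subsection{The error term}

\begin{lemma}\label{err}
For $|\Re\alpha|<1/9$ and $\sigma>3/4+|\Re\alpha|$, the series $D^{\rm err}$ converges absolutely and is holomorphic. Locally uniformly in the real parts, we have
\begin{gather*}
D^{\rm err}(s,\alpha)\ll\frac{|s|\,(|s|+|\alpha|)^{1/2+2|\Re\alpha|+\eps}}{(1+|\alpha|)\min_\pm|s\pm2\alpha|},\\
D^{\rm err}\bigl(s,\pm(1-s)/2\bigr)\ll|s|^{1/2+\eps}.
\end{gather*}
\end{lemma}

\begin{proof}
The maximum principle allows us to stay away from $\alpha=0$. The two products of powers in \eqref{phi} are continuous and piecewise monomial in $|x|$ and $|1+x|$. They are $\ll\nu^{-1/9}$ on finite cells and $\ll\nu^{5/4}$ on infinite cells.

Apply Lemma \ref{binary} to each of them with $T\asymp|s|+|\alpha|$ and $T_0=1$, using whichever of $\pm\alpha$ has nonnegative real part. The sum over $J$ converges. Apart from the dependence on $s$ and $\alpha$, Cauchy's inequality gives
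\[
\sum_{b\sim N}\Bigl(\sum_{m\mid b}|\mu(m)|\sum_J|E_{m,J}(b/m)|\Bigr)^2\ll N^\eps\sum_mm^{1/2}(N/m)^2\ll N^{2+\eps}.
\]
So it suffices to have
\begin{equation}\label{gcond}
\sum_b|g(b)|^2b^{2-4\sigma+\eps}<\infty .
\end{equation}
This holds because $g(b)\ll b^{2|\Re\alpha|+\eps}$.

Now let $\alpha=\pm\alpha_0$ with $\alpha_0=(1-s)/2$, and let $|t|>1$. One product in \eqref{phi} has coefficient $O(1/|s|)$, and the bound just used is enough for it. The other has a bounded coefficient and equals $H_0^{-1}H_\pm^{2\alpha_0}$. For $\sigma\le1$ it has type $(T,|t|)$ on each cell after normalization. This gives the second estimate for $\sigma\le1$, which is the only range in which we use it. For $\sigma>1$, absolute convergence leaves room to spare: the terms with $b\le|s|^{1/2}$ may be bounded trivially, and for the others the factor $b^{3/2+2|\Re\alpha|-2\sigma}$ absorbs the loss $|s|^{2|\Re\alpha|}$.
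\end{proof}

\subsection{The main term}

For $v_1,v_3\in\{\pm\alpha\}$, put $u=2s-1-v_1-v_3$ and
\begin{gather*}
(s_3,s_2)=(s-2\alpha,s+2\alpha),\qquad(s_6,s_1,s_7)=(u-2\alpha,u,u+2\alpha),\\
(s_4,s_5)=(1+v_1-\alpha,1+v_1+\alpha),\qquad(s_8,s_9)=(1+v_3-\alpha,1+v_3+\alpha).
\end{gather*}
Let $x_j=p^{-s_j}$ and
\[
\mathcal P_p=\prod_{j=1}^9(1-x_j)\sum_C\prod_{j\in C}\frac{x_j}{1-x_j},
\]
where $C$ runs over the cliques of $\Gamma$, including the empty one. Expanding gives
\begin{equation}\label{mobius}
\mathcal P_p=1-\sum_{\{i,j\}\text{ non-adjacent}}x_ix_j+(\text{multilinear terms of degree}\ge3).
\end{equation}
As $\Gamma$ has no triangle, each of the last terms involves a non-adjacent pair.

\begin{lemma}\label{main}
For large $\sigma$ we have
\[
\mathcal I^{\rm main}=2\sum_{v_1,v_3=\pm\alpha}I(v_1,v_3)\,\zeta(1+2v_1)\zeta(1+2v_3)\prod_{j\in\{1,2,3,6,7\}}\zeta(s_j)\prod_p\mathcal G_p ,
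\]
where $I(v_1,v_3)=\int_\R\phi(x)|x|^{v_1}|1+x|^{v_3}dx$. If $\Re s_j\ge\delta$ for all $j$, then $\mathcal G_p=\mathcal P_p+O(p^{-1-\delta})$.
\end{lemma}

\begin{proof}
For $v=\pm\alpha$ we have $F(n)n^{-v}=\sum_{q\mid n}\beta_v(q)$. Hence the Euler factor of $\zeta(1+2v_1)\zeta(1+2v_3)\sum_rc_r(b)\gamma(r,v_1)\gamma(r,v_3)$ is
\[
\sum_{\substack{q_1,q_3\mid p^\infty\\(q_1,q_3)\mid b}}\frac{\beta_{v_1}(q_1)\beta_{v_3}(q_3)}{\operatorname{lcm}(q_1,q_3)}
=\int_{\Z_p}F_p(a)F_p(a+b)|a|_p^{v_1}|a+b|_p^{v_3}da,
\]
where $F_p$ is the $p$-component of $F$. The sum over $m$ restricts this integral, for $F=f$, to $p\nmid(a,b)$.

The restricted integral is $1-1/p$ if $p\mid b$. Otherwise it is $1-2/p+(1-1/p)(\Sigma_1+\Sigma_3)$, where $\Sigma_i=\sum_{j\ge1}f(p^j)p^{-j(1+v_i)}$. Put $\Sigma_2=\sum_{j\ge1}g(p^j)p^{-ju}$. The definitions of $f$ and $g$ say that
\[
\mathcal R_p(1+\Sigma_1+\Sigma_2+\Sigma_3)=\mathcal P_p\prod_j(1-x_j)^{-1}.
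\]
After summing over $b$, the full Euler factor is therefore $(1-1/p)\mathcal P_p\prod_j(1-x_j)^{-1}-\mathcal R_p/p$.

We have $\{s_4,s_5\}=\{1,1+2v_1\}$ and $\{s_8,s_9\}=\{1,1+2v_3\}$. Removing the seven zeta factors leaves
\[
\mathcal G_p=\frac{\mathcal P_p}{1-1/p}-\frac{1-x_2x_3}p(1-p^{-1-2v_1})(1-p^{-1-2v_3})\prod_{j=1,6,7}(1-x_j).\qedhere
\]
\end{proof}

Thus $\prod_p\mathcal G_p$ converges absolutely when $\Re s_j>0$ for all $j$ and $\Re(s_i+s_j)>1$ for all non-adjacent pairs. The poles of the four terms at $\alpha=0$ cancel, since $G^0$ is holomorphic there. All other poles of the zeta factors lie on $s=1$ or on lines $\alpha=\lambda(s-1)$.

On such a line, write $s_j=1+e_j(s-1)$, $2v_1=e'(s-1)$ and $2v_3=e''(s-1)$. A term has a pole there only if one of $e_1,e_2,e_3,e_6,e_7$ vanishes. Up to the symmetries $\alpha\mapsto-\alpha$ and $v_1\leftrightarrow v_3$, the cases are as follows.
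\begin{equation}\label{table1}
\begin{array}{c|c|c}
\lambda&(e',e'')&(e_3,e_6,e_1,e_7,e_2)\\\hline
1/2&(-1,-1)&(0,2,3,4,2)\\
1/2&(1,-1)&(0,1,2,3,2)\\
1/2&(1,1)&(0,0,1,2,2)\\
1&(2,-2)&(-1,0,2,4,3)\\
1&(2,2)&(-1,-2,0,2,3)
\end{array}
\end{equation}
In every row $e_j\le4$, and $e_i+e_j\le6$ for non-adjacent pairs. So the Euler product converges near these lines for $5/6<\sigma\le1$.

The integrand of $I$ is $\ll\nu^{-2|\Re\alpha|}$ on finite cells. On these lines it is $\ll|x|^{-2+4(1-\sigma)}$ at infinity. So $I$ converges there for $7/9\le\sigma<1$, and also near $\sigma=1$.

These conditions are affine in the real parts, and they only improve when $\sigma$ increases. The rows with $|\lambda|=1/2$ therefore show that the formula of Lemma \ref{main} is valid for $\sigma>5/6$ and $|\Re\alpha|<1/12$.

\subsection{Conclusion of the proof of Theorem \ref{T1}}\label{concl}

For $1<\sigma<1+\delta$, move the line in \eqref{rep} to $\Re\alpha=2\delta$. The result continues $Z_1$ to $|\sigma-1|<\delta$, with polynomial growth and no pole other than $1$. For $\sigma<1$, move the line back. This gives
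\begin{equation}\label{cont}
Z_1(s)=\frac1{2\pi i}\int_{(0)}\mathcal I\,d\alpha-\sum_\lambda\operatorname{sgn}(\lambda)\operatorname*{Res}_{\alpha=\lambda(s-1)}\mathcal I .
\end{equation}
Every term is holomorphic and of polynomial growth for $5/6<\sigma<1$. We check \eqref{ms} for each of them.

\emph{The integral of $\mathcal I^{\rm main}$.} By \eqref{weyl}, the zeta factors are $\ll(|s|+|\alpha|)^{8(1-\sigma)/3+\eps}$. By \eqref{phi} the integral is $\ll|s|^{4/9+\eps}$.

\emph{The integral of $\mathcal I^{\rm err}$.} Write $\alpha=iy$ and use Lemma \ref{err}. The range $|y|>T$ contributes $O(T^{1/2+\eps})$, by \eqref{fourth} in the variable $y$. For $|y|\le T$ we have
\[
D^{\rm err}\ll T^{1/2+\eps}\sum_{y'\in\{y,\,t+2y,\,t-2y\}}(1+|y'|)^{-1}.
\]
Take $y'$ as the variable of integration. Minkowski's inequality and \eqref{fourth} then give \eqref{ms}.

\emph{The residues of $\mathcal I^{\rm err}$.} They contribute
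\begin{equation}\label{reserr}
\frac{\zeta(2s-1)}{2\zeta(2s)}\sum_\pm D^{\rm err}\bigl(s,\pm(1-s)/2\bigr),
\end{equation}
which satisfies \eqref{ms} by Lemma \ref{err} and \eqref{fourth}.

\emph{The residues of $\mathcal I^{\rm main}$.} Write each as an integral over a circle of radius $\eps$. On it, $I$ and the Euler product are bounded, and so are the zeta factors whose entry in \eqref{table1} is not positive. Apply \eqref{fourth} to the two factors with the largest entries, which are at most $4$ and $3$. Apply \eqref{weyl} to the others, whose positive entries have sum at most $4$. The root mean square over $|t|\le T$ is $\ll T^{1/6+4/18+\eps}\le T^{1/2}$.

Lemma \ref{final} now applies with $\sigma_0=5/6$. Comparison with \eqref{LBthm} gives the degree and the leading coefficient of $P_1$, and hence the order of the pole. This proves Theorem \ref{T1} for $V_1$.

\subsection{Summing over $b$}

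We turn to Theorem \ref{T2}. The integral in \eqref{cont} is holomorphic for $3/4<\sigma<1$, because $\lambda=0$ gives $e_j\le2$ for all $j$.

In each row of \eqref{table1}, any three entries have sum at most $9$, and the positive entries have sum at most $11$. Let $\sigma>7/9$. By \eqref{mobius}, $\prod_p\mathcal G_p$ is then an absolutely convergent product times $\prod\zeta(s_i+s_j)^{-1}$, taken over the non-adjacent pairs. So the residues of $\mathcal I^{\rm main}$ are meromorphic for $7/9<\sigma<1$. Their poles lie among the zeros of $\zeta(6s-4)\zeta(5s-3)$.

It remains to continue \eqref{reserr}, whose two terms are equal. From now on we put
\[
\alpha=(1-s)/2,\qquad z_0=2s-\alpha=(5s-1)/2,
\]
and we assume $7/9<\sigma<11/13$, so that $1/13<\kappa<1/9$. Implied constants may depend polynomially on $|s|$.

Fix a squarefree $m$. Put $F_1=F_3=f(m\,\cdot)$ and $F_2(b)=(mb)^{-\alpha}g(mb)$, and write $F_i=\tau_\alpha*h^{(i)}$. Let $G_i$, $G_i^\pm$ and $G_i^0$ be as in \S\ref{arith}. For $p\nmid m$, the Euler factor of $h^{(2)}$ is
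\[
\mathcal H(\mathsf x)=\Bigl(1+\Bigl(1-\frac{\tau_\alpha(p)^2}{p^s+1}\Bigr)p^{-\alpha}\mathsf x\Bigr)\frac{1-p^{-\alpha}\mathsf x}{1-p^{-3\alpha}\mathsf x}.
\]
For $p\mid m$ it is $(\mathcal H(\mathsf x)-1+\tau_\alpha(p)\mathsf x-\mathsf x^2)/\mathsf x$.

Together with \eqref{hm}, this bounds the coefficient of $\mathsf x^j$ for each $h^{(i)}$. For $p\nmid m$ it is $O(p^{-j\kappa})$, and $O(p^{-3\kappa})$ if $j=1$. For $p\mid m$ it is $O(p^{(1-j)\kappa})$. After dividing each $h^{(i)}$ by $m^{1/8+\eps}$, we thus have
\begin{equation}\label{hcond}
\begin{gathered}
\|h^{(1)}\|=\|h^{(3)}\|\ll1,\qquad h^{(2)}(k)\ll k^{-\kappa+\eps},\\
\sum_k\frac{|h^{(i)}(k)|k^{\kappa+1/50}}k\ll1,\qquad
\sum_\bk\frac{\prod_i|h^{(i)}(k_i)|k_i^{\kappa+1/50}}{\operatorname{lcm}(\bk)}\ll1 .
\end{gathered}
\end{equation}
By \eqref{Ebound}, the series $\mathfrak E_m=\sum_\bk\mathfrak E(\bk)\prod_ih^{(i)}(k_i)$ converges absolutely.

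For a cell $J$, put $\nu_2=1$ if $J$ is finite and $\nu_2=\nu$ otherwise. We call a function on $\Pi(\R)$ \emph{admissible} if it has the form
\[
W(\bx)=\psi(x_1/x_2)\,\psi_0(|x_2|/\nu_2).
\]
Here $\psi_0$ is smooth and supported in $[1,2]$, with bounded derivatives. The function $\psi$ is continuous and supported in $J$, and $\psi'$ has total variation $O(1/X)$. On the support of $W(\bx/M)$ we have $|x_i|\asymp N_i$, where one $N_i$ is $\nu M$ and the other two are $M$.

For functions $H_i(r,x)$, we let the formal product $H_1H_2H_3$ stand for
\[
\sum_r\varphi(r)\int W(\bx/M)\prod_iH_i(r,|x_i|)\,d\bx .
\]
One factor may be replaced by $F_i$. For instance, $F_1H_2H_3$ stands for
\[
\sum_r\sum_{n\ne0}F_1(|n|)c_r(n)\int_{x_1=n}W(\bx/M)H_2(r,|x_2|)H_3(r,|x_3|)\,dx_2 .
\]
We extend this notation by linearity and define
\begin{gather*}
\mathcal E(M)=\sum_{\bn\in\Pi(\Z)}W(\bn/M)\prod_iF_i(|n_i|)-G_1^0F_2G_3^0,\\
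\mathcal C(M)=(F_1-G_1^0)G_2^+G_3^++G_1^+G_2^+(F_3-G_3^0).
\end{gather*}
Note that $\mathcal E(M)=2\sum_{b\ge1}F_2(b)E(b)\psi_0(b/N_2)$, with $E$ as in \eqref{Edef}. The term $\mathcal C$ will account for the zeros of $\zeta(5s-3)$.

\begin{lemma}\label{ternary}
For admissible $W$ and $M\gg1$ we have
\[
\mathcal E(M)-\mathcal C(M)=\tfrac12\ell_\infty(W)\mathfrak E_mM^{3/2}+O(m^{3/8+\eps}\nu^{1/8}M^{3/2-\delta}),
\]
and $\ell_\infty(W)\mathfrak E_m\ll m^{3/8+\eps}\nu^{1/8}$.
\end{lemma}

\begin{proof}
We normalize as in \eqref{hcond}, and we use no other bounds on the $h^{(i)}$. We suppress $\eps$-th powers of $M/\nu$ and of the denominators. The plan is to show that only denominators close to $M^{1/2}$ matter, and then to reduce to Lemma \ref{six}.

Say that $H_i$ has \emph{exponent} $\beta$ if $|H_i(r)|_{N_i}\ll r^{-1}(r^2/N_i)^\beta$. Moving the line in \eqref{GM} and using Lemma \ref{basic}(i), we find the following exponents:
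\begin{equation}\label{exps}
G_i,\ G_i^+:\ -\kappa;\qquad G_i-G_i^+:\ \kappa;\qquad G_i':=G_i-G_i^0\ \ (i=1,3):\ \kappa\text{ and }5/8 .
\end{equation}

\emph{Step 1: decomposition.} Let $L\ge1$. By \eqref{ram} and \eqref{exps}, the terms with $r^2>LN_2$ contribute $O(L^{-\kappa})$ to the expansion \eqref{expand} of $F_2$. By Lemma \ref{binary}, they contribute
\begin{equation}\label{tail}
\ll\nu^{1/6}L^{-\kappa}M^{3/2}
\end{equation}
to $\mathcal E$. Delete them from $F_2$ and $G_2$. Then \eqref{exps} still holds. Moreover the bound of Lemma \ref{basic}(iii) now holds for $G_2$, with $L$ in place of $\|h\|$.

Insert \eqref{expand} three times and apply Poisson summation on $\Pi(\Z)$. The sum over $\bn$ becomes
\[
\sum_{\boldsymbol\theta\in\Q^3/\Z(1,1,1)}\int W(\bx/M)\prod_iG_i(r_i,|x_i|)\,e(\boldsymbol\theta\cdot\bx)\,d\bx ,
\]
where $r_i$ is the denominator of $\theta_i$. The terms with $\theta_1=\theta_2=\theta_3$ give $G_1G_2G_3$. Put $O_i=F_i-G_i$. The terms with $\theta_1\ne\theta_2=\theta_3$ give $O_1G_2G_3$, and similarly for the other indices. Let $\mathcal S$ be the sum of the terms with distinct $\theta_i$. Expanding the products shows that
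\begin{equation}\label{decomp}
\begin{split}
\mathcal E-\mathcal C={}&\mathcal S+(O_1+G_1')(G_2G_3-G_2^+G_3^+)+(O_3+G_3')(G_1G_2-G_1^+G_2^+)\\
&-G_1'G_2G_3'+O_2(G_1'G_3+G_1G_3'-G_1'G_3').
\end{split}
\end{equation}

\emph{Step 2: distinct fractions.} Let $N_j=\nu M$ and $N_k=N_l=M$. Take $r_i\sim R_i$ and put $\rho_i=R_i^2/N_i$. In the coordinates $(x_j/N_j,x_k/M)$, the frequency is
\[
\boldsymbol\xi=(N_j(\theta_j-\theta_l),\ M(\theta_k-\theta_l)).
\]
The function $\psi$ is a superposition, of bounded total mass, of functions $\max(x-x_0,0)/X$ with a smooth cutoff. Each gives a kink along a line, with unit direction $\mathbf u$ say. Integration by parts bounds the corresponding normalized Fourier transform by $(1+|\boldsymbol\xi|)^{-2}(1+|\boldsymbol\xi\cdot\mathbf u|)^{-2}$. The maxima of this on the unit squares with $1+|\boldsymbol\xi|\sim\Xi$ have sum $O(1/\Xi)$.

For $\boldsymbol\xi$ in a given unit square, we first choose modulo $1$ the fraction with the smallest $\rho_i$. If all $\rho_i>1$, we choose $\theta_l$ instead. We then apply Lemma \ref{basic}(iii). The block contributes
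\[
\ll L\nu^{1/2}M^{3/2}\,\Xi^{-1}\min(1,\rho_1,\rho_2,\rho_3)\prod_i(\rho_i^{-5/8}+\rho_i^{-1/8}).
\]
Since the fractions are distinct, $\rho_k\rho_l\gg\Xi^{-2}$ and $\rho_j\rho_k,\ \rho_j\rho_l\gg\nu\,\Xi^{-2}$. So the largest $\rho_i$ is $\gg1/\Xi$ and the middle one is $\gg\nu^{1/2}/\Xi$.

Sum the geometric series over the $\rho_i$, starting with the smallest. We get
\[
\ll L\nu^{1/2}M^{3/2}\,\Xi^{-1}(\Xi^2/\nu)^{1/8}\,\Xi^{5/8}=L\nu^{3/8}M^{3/2}\,\Xi^{-1/8},
\]
which is summable over dyadic $\Xi$.

\emph{Step 3: the formal products.} Restrict them to $r\sim R$, and put $\varrho=R^2/M$ and $\varrho_i=R^2/N_i$. A product of three factors with exponents $\beta_i$ is
\begin{equation}\label{prod}
\ll\nu M^2R^{-1}\prod_i\varrho_i^{\beta_i}.
\end{equation}
We claim that in this bound $O_i$ may be given either of the exponents $5/8$ and $\kappa$.

The integral over the line $x_i=n$ is smooth in $n$ on the scale $N_i$, because $\psi(x_1/x_2)$ is invariant under dilations. Also, $N_i|\theta_i-\theta|\gg(\varrho_i\rho_i)^{-1/2}$ when $\theta\ne\theta_i$ has denominator $r$. Integrate by parts and use Lemma \ref{basic}(iii). The terms with $r_i\sim R_i$ then satisfy \eqref{prod} with $\varrho_i^{\beta_i}$ replaced by
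\begin{equation}\label{off}
(\varrho_i/\rho_i)^{1/2}\,\mathfrak b(\rho_i)\min(1,\varrho_i\rho_i)^A,
\end{equation}
with an extra factor $L$ if $i=2$.

If $\varrho_i\le1$, the sum of \eqref{off} over dyadic $\rho_i$ is $O(\varrho_i^{5/8})$. If $\varrho_i>1$, it shows that the range $\rho_i\le\varrho_i^{-1-\eps}$ contributes $O(1)$. The remaining part of $F_i$ is pointwise $O(\varrho_i^\kappa)$. We bound its contribution directly by \eqref{ram}, and we subtract the term $G_i$, which has exponent $-\kappa$. This proves the claim.

Write $G_2G_3-G_2^+G_3^+=(G_2-G_2^+)G_3+G_2^+(G_3-G_3^+)$, and treat $G_1G_2-G_1^+G_2^+$ in the same way. In every product in \eqref{decomp}, we can now choose exponents with sum at least $5/8$. We can also choose them with sum at most $3\kappa\le1/3$. So \eqref{prod} is
\[
\ll L\nu^{3/8}M^{3/2}\min(\varrho^{1/8},\varrho^{-1/6}).
\]
Taking $L=1$, we have proved that the original sums satisfy
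\begin{equation}\label{upper}
\mathcal E-\mathcal C\ll\nu^{1/6}M^{3/2}(M/\nu)^\eps .
\end{equation}

\emph{Step 4: truncation.} Assume $\nu\ge1/L$. All the series in Steps 2 and 3 converge geometrically. So, with an error $O(L^{-\kappa}M^{3/2})$, we may keep only the terms in which all denominators are within a factor $L^A$ of $M^{1/2}$ and $|\theta_i-\theta_j|\le L^A/M$ for all $i,j$.

There are $O(L^AM)$ such terms. Each factor in them is $O(L^AM^{-1/2})$, and any one $\theta_i$ leaves $O(L^A)$ choices for the others.

Now restrict each $h^{(i)}$ to $k\le Y$, and mollify $\psi$ on the scale $X/Y$. The new data still satisfy our hypotheses, and $W$ changes by $O(1/Y)$. We have
\[
\sum_{r\sim R}(r,k)^{1+2\beta}\ll Rk^{2\max(\beta,0)+\eps}.
\]
By \eqref{GM} and \eqref{hcond}, each factor therefore changes by $O(L^AM^{-1/2}Y^{-1/100})$ on average over $r$. Hence $\mathcal E-\mathcal C$ changes by
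\[
\ll M^{3/2}(L^{-\kappa}+L^AY^{-1/100}).
\]
The change in $\widehat{W|\pi|^\alpha}(\boldsymbol\xi)$ is $\ll L^A\min(1/Y,|\boldsymbol\xi|^{-2})$. With \eqref{Ebound} and \eqref{hcond}, this shows that $\ell_\infty(W)\mathfrak E_m$ changes by $O(L^AY^{-1/100})$.

\emph{Step 5: evaluation.} For the new data, Lemma \ref{six} evaluates the sum over $\bn$. The products with no factor $F_i$ are combinations of powers $M^{2+j\alpha}$. In a product of some $F_i$ with two residues, taken at $v,v'\in\{\pm\alpha\}$, the sum over $r$ is
\begin{equation}\label{sing}
\sum_rc_r(n)\gamma(r,v)\gamma'(r,v')=\sum_{d\mid n}\mathfrak s(d),\qquad\mathfrak s(d)\ll d^{-1-2\Re(v+v')+\eps}.
\end{equation}
Here $\gamma$ and $\gamma'$ belong to the two other indices. For $\Re u>0$, the series $\sum_{n\equiv0\,(d)}\tau_\alpha(n/k)n^{-u}$ equals $\zeta(u-\alpha)\zeta(u+\alpha)$ times a holomorphic factor which is $O(k^Ad^{\kappa-\Re u+\eps})$. So in Mellin inversion we may move to $\Re(u+v+v')=3\kappa+\eps$. This gives powers $M^{2+j\alpha}$ and an error $O((LY)^AM^{4/3})$.

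For the new data we have thus obtained
\[
\mathcal E-\mathcal C=\sum_{j=\pm1,\pm3}A_j'M^{2+j\alpha}+\tfrac12\ell_\infty(W)\mathfrak E_mM^{3/2}+O((LY)^AM^{4/3}).
\]
Let $M\to\infty$ with these data fixed. Since $2-3\kappa>3/2$, the bound \eqref{upper} forces $A_j'=0$.

Take $Y$ to be a large power of $L$, and $L$ a small power of $M$. For the original data this gives the asymptotic formula, with error $O(M^{3/2-\delta})$, whenever $\nu\ge M^{-\delta}$. Comparing with \eqref{upper}, for $M$ a large power of $2/\nu$, gives $\ell_\infty(W)\mathfrak E_m\ll\nu^{1/7}$. For $\nu<M^{-\delta}$, this bound and \eqref{upper} suffice. The lemma follows after decreasing $\delta$.
\end{proof}

\subsection{The secondary constant and the proof of Theorem \ref{T2}}

Fix a smooth $w_1\ge0$ supported in $[1,2]$, with $\int w_1(y)\,dy/y=1$. Take
\[
W_J(\bx)=(\phi\omega_J)(x_1/x_2)\,|x_2|^{-z_0}\,w_1(|x_2|/\nu_2).
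\]
By \eqref{phi}, $\nu^\kappa W_J$ is admissible. Let $\mathcal E_{m,J}$ and $\mathcal C_{m,J}$ be the corresponding sums. All the sums over $n$ or $\bn$ vanish for $M\le M_0$, where $M_0>0$ is an absolute constant. For $\sigma>5/6$ we have
\begin{equation}\label{mellinE}
D^{\rm err}(s,\alpha)=\sum_m\frac{\mu(m)}{m^{z_0}}\sum_J\int_{M_0}^\infty\mathcal E_{m,J}(M)M^{-z_0}\frac{dM}M .
\end{equation}

We first treat $\mathcal C_{m,J}$. We compute its Mellin transform at a point $z$ of large real part and continue it to $z=z_0$. The product $G_1^0G_2^+G_3^+$ is a combination of the powers $M^{2+2\alpha\pm\alpha}$, with coefficients $O(m^{3/8+\eps}\nu^{1/2})$. It contributes a function which is holomorphic for $\sigma<1$.

Put $u=z-1-2\alpha$. By \eqref{sing}, the product $F_1G_2^+G_3^+$ contributes
\[
\sum_d\mathfrak s(d)\sum_{n\ge1}f(mdn)(dn)^{-u}
\]
times an entire function of $z$, whose value at $z_0$ is $O(\nu^{1-8\kappa})$. Here $\mathfrak s(d)\ll m^{1/4+\eps}d^{-1-4\kappa+\eps}$. Let $\Re u\ge1-7\kappa$. By \eqref{hm}, the inner series is
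\[
\frac{\zeta(u-\alpha)\zeta(u+\alpha)}{\zeta(u+s-\alpha)}
\]
times a holomorphic factor which is $O((md)^{\kappa+\eps})$. At $z=z_0$ the quotient equals $\zeta(4s-3)\zeta(3s-2)/\zeta(5s-3)$. Since $\Re z_0>13/9>11/8$, the sums over $d$, $m$ and $J$ converge.

The other half of $\mathcal C$ is treated in the same way. So the contribution of $\mathcal C$ to \eqref{mellinE} is meromorphic in our strip, with poles only at zeros of $\zeta(5s-3)$.

By Lemma \ref{ternary}, the contribution of $\mathcal E-\mathcal C$ is meromorphic for $\Re z_0>3/2-\delta$. Its only possible pole is a simple one at $z_0=3/2$, that is, at $s=4/5$. As $\zeta$ has no zeros on the positive real axis, no other part of \eqref{cont} is singular there. By \eqref{reserr}, the residue of $Z_1$ at $4/5$ is
\[
\mathfrak c=\frac{\zeta(3/5)}{5\,\zeta(8/5)}\sum_J\ell_\infty(W_J)\sum_m\frac{\mu(m)}{m^{3/2}}\mathfrak E_m,
\]
evaluated at $s=4/5$ and $\alpha=1/10$.

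The sums over $m$ and $\bk$ converge absolutely and factor over the primes. By homogeneity, $\ell_p(W(\cdot/p))=p^{-3/2}\ell_p(W)$. So the sum over $m$ removes exactly the imprimitive vectors. Let $W_p$ be supported on the primitive vectors of $\Pi(\Z_p)$, with value $f(p^{j_1})p^{-\alpha j_2}g(p^{j_2})f(p^{j_3})$ when $v_p(n_i)=j_i$. Then \eqref{frakE} gives
\begin{equation}\label{constant}
\mathfrak c=\frac{\zeta(3/5)^4\zeta(4/5)}{5\,\zeta(8/5)}\sum_J\ell_\infty(W_J)\prod_p(1-p^{-3/5})^3(1-p^{-4/5})\,\ell_p(W_p),
\end{equation}
and the product converges absolutely.

The functions $W_J$ and $W_p$ are nonnegative and not identically zero. By \eqref{positive}, every $\ell_\infty(W_J)$ and every $\ell_p(W_p)$ is positive. Since $\zeta(4/5)<0$ and $\zeta(3/5)\neq0$, we conclude that $\mathfrak c<0$.

All our bounds are polynomial in $|s|$, apart from the factors $1/\zeta$ and their derivatives. These have polynomial growth for $\sigma\ge(4+\Theta)/6+\eps$. Mellin inversion therefore gives \eqref{smooth}.

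Finally, suppose that $\Delta_1(B)\ge cB^{4/5}$ for all large $B$, for some $c>5\mathfrak c/4$. The transform
\[
\int_1^\infty(\Delta_1(B)-cB^{4/5})B^{-s-1}dB
\]
has no real singularity to the right of $4/5$. By Landau's theorem it converges there, so it is bounded below as $s$ decreases to $4/5$. But it has a simple pole at $4/5$ with residue $5\mathfrak c/4-c<0$. This contradiction proves \eqref{omega} and completes the proof of Theorem \ref{T2}.

\section{Proof for the $\mathbf A_1+\mathbf A_2$ surface}

\subsection{The universal torsor}

The coprimality conditions are given by the same graph $\Gamma$.

\begin{lemma}[{\cite[\S4.1]{LB}}]
The number $N_{U_2,H}(B)$ is half the number of reduced solutions of $\xi_4\xi_5+\xi_1^2\xi_6\xi_7+\xi_8\xi_9=0$ for which the five monomials
\[
\xi_3^2\xi_4\xi_6\xi_8,\quad\xi_1^2\xi_2^2\xi_5\xi_6\xi_7^2\xi_9,\quad\xi_1\xi_2\xi_3\xi_4\xi_5\xi_6\xi_7,\quad\xi_1\xi_2\xi_3\xi_6\xi_7\xi_8\xi_9,\quad\xi_2^2\xi_4\xi_5^2\xi_7\xi_9
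\]
have absolute value at most $B$.
\end{lemma}

\subsection{Setting up}

Put $a=\xi_4\xi_5$, $b=\xi_1^2\xi_6\xi_7$ and $x=a/b$. The height has the form \eqref{height}, with $\xi_2\xi_3/\xi_1$ in place of $\eta_2\eta_3$, and with
\begin{gather*}
y=\frac{\xi_3^2\xi_4\xi_8}{\xi_1^2\xi_2^2\xi_5\xi_7^2\xi_9},\qquad H_+=|x(1+x)|^{1/2},\qquad H_-=\max(1,|x|)H_+,\\
H_0=\max\bigl(|x|,|1+x|,(H_+H_-)^{1/2}\bigr).
\end{gather*}
So \eqref{phi} and \eqref{rep} hold for $Z_2$, with the same $f$ and a new multiplicative function $g$.

The value $\mathcal R_pg(p^j)$ is the sum of $\xi_1^{s-2\alpha}\xi_7^{-2\alpha}$ over the factorizations $p^j=\xi_1^2\xi_6\xi_7$ with $(\xi_6,\xi_7)=1$. In this sum the term $\xi_6=p^j$ is divided by $1-x_3$, and the term $\xi_7=p^j$ by $1-x_2$.

\subsection{The error term}

Let $\sigma>7/8$ and $|\Re\alpha|<1/16$. Both products in \eqref{phi} are $\ll\nu^{-1/16}$ on finite cells. At infinity they are $\ll|x|^{-3\sigma/2+|\Re\alpha|}\le|x|^{-5/4}$. The series \eqref{gcond} is
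\[
\ll\sum_{\xi_1,\xi_6,\xi_7}\xi_1^{17/4-6\sigma+\eps}\,\xi_6^{2-4\sigma+\eps}\,\xi_7^{9/4-4\sigma+\eps}<\infty .
\]
For the functions $H_0^{-1}H_\pm^{2\alpha_0}$, the numbers $|\Im(\mu_j+\alpha_0)|$ equal $|t|$ or $2|t|$. Hence Lemma \ref{err} holds in this region, with the same proof.

\subsection{The main term}

Lemma \ref{main} and its proof remain valid with
\[
(s_6,s_1,s_7)=(u,\ 2u-s+2\alpha,\ u+2\alpha).
\]
Up to $v_1\leftrightarrow v_3$, the polar lines are now as follows.
\[
\begin{array}{c|c|c}
\lambda&(e',e'')&(e_3,e_6,e_1,e_7,e_2)\\\hline
1/2&(-1,-1)&(0,3,6,4,2)\\
1/2&(1,-1)&(0,2,4,3,2)\\
1/2&(1,1)&(0,1,2,2,2)\\
-1/2&(-1,-1)&(2,3,4,2,0)\\
-1/2&(1,-1)&(2,2,2,1,0)\\
-1/2&(1,1)&(2,1,0,0,0)\\
1&(2,2)&(-1,0,1,2,3)\\
-1&(2,2)&(3,0,-3,-2,-1)\\
-1&(2,-2)&(3,2,1,0,-1)\\
3/2&(3,3)&(-2,-1,0,2,4)\\
-3/2&(3,-3)&(4,2,0,-1,-2)
\end{array}
\]
In every row $e_j\le6$, and $e_i+e_j\le8$ for non-adjacent pairs. On these lines the integrand of $I$ is $\ll\nu^{-3(1-\sigma)}$ on finite cells and $\ll|x|^{-3/2+3(1-\sigma)}$ at infinity. So $I$ and $\prod_p\mathcal G_p$ converge near these lines for $7/8<\sigma\le1$. As before, they also converge throughout the region $\sigma>7/8$, $|\Re\alpha|<1/16$.

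\subsection{Conclusion}

The argument of \S\ref{concl} gives \eqref{cont} for $Z_2$ in the strip $7/8<\sigma<1$. The terms coming from $\mathcal I^{\rm err}$ satisfy \eqref{ms} for the same reasons as there.

On $\Re\alpha=0$, the zeta factors of $\mathcal I^{\rm main}$ are $\ll(|s|+|\alpha|)^{3(1-\sigma)+\eps}$ by \eqref{weyl}. So its integral is $\ll|s|^{3/8+\eps}$.

In each row of the table, the two largest entries are at most $6$ and $4$, and the other positive entries have sum at most $5$. By \eqref{fourth} and \eqref{weyl}, the residues of $\mathcal I^{\rm main}$ have root mean square $\ll T^{1/4+5/24+\eps}\le T^{1/2}$.

Lemma \ref{final} therefore applies with $\sigma_0=7/8$. The degree and the leading coefficient of $P_2$ follow from \eqref{LBthm}. This completes the proof of Theorem \ref{T1}.

\end{document}
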